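\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\Con}{\s{Con}}
\newcommand{\Sub}{\s{Sub}}
\newcommand{\Ty}{\s{Ty}}
\newcommand{\Tm}{\s{Tm}}
\newcommand{\Nm}{\s{Nm}}
\newcommand{\Jdg}{\s{Jdg}}
\newcommand{\Hom}{\s{Hom}}
\newcommand{\El}{\s{El}}
\newcommand{\id}{\s{id}}
\newcommand{\p}{\s{p}}
\newcommand{\q}{\s{q}}
\newcommand{\name}{\s{name}}
\newcommand{\refl}{\s{refl}}
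\newcommand{\Nat}{\s{Nat}}
\newcommand{\Num}{\s{Num}}
\newcommand{\dec}[1]{\lfloor #1\rfloor}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Strict Models of $n$-Types in Homotopy Type Theory\\ and Univalent Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Homotopy Type Theory and Univalent Foundations, the types and terms of a
category with families (CwF) are required to form h-sets. Gratzer, Gylterud,
M\"ortberg and Stenholm used iterative sets to build such a CwF whose types
decode to h-sets. We pass from h-sets to $n$-types, for every fixed $n$. We
construct a CwF with $\Pi$-types, $\Sigma$-types, intensional identity types,
sums and natural numbers, all with their usual computation rules, and a decoding
into the $n$-types which commutes judgmentally with every operation. Any finite
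list of further operations on $n$-types can be included. In particular, the CwF
can contain the category of iterative sets as a full subcategory, and it can
have $n$ univalent universes, closed under the type formers up to equivalence.
It follows that the set-level syntax of this type theory has a standard
interpretation in $n$-types, and that semisimplicial $n$-types can be defined
uniformly in the dimension. The proof lowers the h-level of a model one step at
a time and involves no coherence conditions. The construction of the model is
constructive and predicative, and uses no higher inductive types.
\end{abstract}

\section{Introduction}

A type theory can be viewed in two ways. As a formal system it is discrete: two
terms are convertible or they are not, and one does not ask in how many ways. As
a language for mathematics it speaks about collections, and in Homotopy Type
Theory and Univalent Foundations (HoTT/UF) these collections have
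higher-dimensional structure \citep{HoTT}. Both views can be expressed inside
HoTT/UF. The first leads to categories with families (CwFs) \citep{Dybjer},
whose types and terms form h-sets. The second leads to the \emph{standard
model}, where a context is a type, a type is a family, and a term is a dependent
function. The standard model satisfies the equations of a CwF, but its types and
terms do not form h-sets. A set-truncated syntax therefore cannot be mapped into
it by recursion. Closing this gap is known as the problem of making HoTT ``eat
itself'' \citep{Shulman}.

\citet{GGMS} close the gap at the lowest h-level. They show that the type
$\s V^0$ of iterative sets \citep{Gylterud} is an h-set which serves as a
universe of h-sets. From it they obtain a category $\mathcal V$ with a CwF
structure modeling extensional type theory, and a structure-preserving decoding
of $\mathcal V$ into h-sets. Later work has covered more set-level models
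\citep{NvdW} and has interpreted a set-level syntax directly in the univalent
type of h-sets \citep{AKX}. In all of these, the terms of the intended semantics
already form h-sets. This fails as soon as the circle, or a univalent universe
of h-sets, is to be one of the types. Even for the small fragment of syntax
needed to describe semisimplicial types, \citet{Altenkirch} leaves the case of
truncated semantics to future work.

The aim of this paper is to close the gap at every finite h-level. For each
numeral $n$ we construct a CwF, with h-sets of contexts, substitutions, types
and terms, together with a decoding into the standard model of $n$-types. The
decoding of a $\Pi$-type is the actual type of all dependent functions, the
decoding of an identity type is the actual identity type, and so on, all up to
judgmental equality.

We never write down a coherence condition. Instead, we use that the equations of
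the standard model are judgmental. We give two constructions which preserve this
property, one lowering the h-level of the types of a model and one lowering the
h-level of its terms. Both attach to each object some evidence of how it is
built. Alternating them brings all h-levels down to that of h-sets.

\subsection{Meta-theory and assumptions}

We work in intensional Martin-L\"of type theory with $\Pi$-, $\Sigma$- and
identity types, binary sums, $\s{empty}$, $\s{unit}$, $\mathbb N$, indexed
W-types, and a cumulative hierarchy $\U_0,\U_1,\dots$ of univalent universes. We
assume judgmental $\eta$-rules for $\Pi$ and $\Sigma$, and write $\equiv$ for
judgmental equality. We use no choice, excluded middle or resizing. Only
Corollary~\ref{cor:syntax}, which presupposes a type of syntax, assumes more.

The following facts from \citet[Section 7.1]{HoTT} are used without comment. The
$k$-types are closed under $\Sigma$, under arbitrary products and, for $k\ge0$,
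under sums. The $k$-types in a universe form a $(k+1)$-type. The fibers of a map
from a $k$-type to a $(k+1)$-type are $k$-types, being $\Sigma$-types of
$k$-types. Throughout, $n$ and $k$ are numerals $\ge 0$. Our results are thus
schemas, which produce a term of the ambient theory for each value of $n$.

\subsection{Contributions of the paper}

Section~\ref{sec:models} defines the models we work with, and
Section~\ref{sec:names} shows how to name their elements by a type of lower
h-level. Sections~\ref{sec:types} and~\ref{sec:terms} contain the two
constructions. Section~\ref{sec:main} combines them into the main result,
Theorem~\ref{thm:main}, and derives three consequences: the model contains
$\mathcal V$, the syntax of a type theory with $n$ univalent universes can be
interpreted in $n$-types, and semisimplicial $n$-types are definable.
Section~\ref{sec:related} compares with earlier work and records which ideas are
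borrowed.

Two limitations should be stated at the outset. We do not treat untruncated
types, or a variable $n:\mathbb N$. Also, the universes of our model are closed
under the type formers up to equivalence, whereas $\s V^0$ is closed under them
strictly.

\section{Judgmental models and their basic properties}\label{sec:models}

We begin with a version of CwFs that has no truncation requirement, but whose
equations are judgmental.

\begin{definition}
A \emph{judgmental CwF} consists of terms of the ambient theory providing
\begin{itemize}
\item four \emph{sorts} $\Con$, $\Sub(\Delta,\Gamma)$, $\Ty(\Gamma)$ and
  $\Tm(\Gamma,A)$;
\item identities $\id$, composites $\sigma\tau$, and substitution $A[\sigma]$
  and $t[\sigma]$;
\item a context $\diamond$, with a proof that each $\Sub(\Gamma,\diamond)$ is
  contractible;
\item contexts $\Gamma.A$, with $\p:\Sub(\Gamma.A,\Gamma)$,
  $\q:\Tm(\Gamma.A,A[\p])$, and $\ext{\sigma,t}:\Sub(\Delta,\Gamma.A)$ for
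  $\sigma:\Sub(\Delta,\Gamma)$ and $t:\Tm(\Delta,A[\sigma])$.
\end{itemize}
The following equations must hold for variables, where $y$ is a type or a term:
\begin{gather*}
(\sigma\tau)\xi\equiv\sigma(\tau\xi)\qquad \id\,\sigma\equiv\sigma\equiv\sigma\,\id
\qquad y[\id]\equiv y\qquad y[\sigma\tau]\equiv y[\sigma][\tau]\\
\p\ext{\sigma,t}\equiv\sigma\qquad \q[\ext{\sigma,t}]\equiv t\qquad
\ext{\p\sigma,\q[\sigma]}\equiv\sigma
\end{gather*}
\end{definition}

It follows that $\ext{\sigma,t}\tau\equiv\ext{\sigma\tau,t[\tau]}$. We write
$\ext{\sigma,a,b}$ for $\ext{\ext{\sigma,a},b}$ and put
$\sigma^+:=\ext{\sigma\p,\q}$. Iterating the latter along a telescope $\Theta$
gives $\sigma^\Theta:\Sub(\Delta.\Theta[\sigma],\Gamma.\Theta)$.

Connectives are added one at a time. An \emph{operation} $F$ takes a context
$\Gamma$ and a finite list of arguments $x=(x_1,\dots,x_r)$. Each $x_i$ is a
type in $\Gamma.\Theta_i$, or a term of a type $C_i$ in $\Gamma.\Theta_i$. Here
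$\Theta_i$ and $C_i$ are fixed expressions, built from the preceding arguments
using variables, weakening, instantiation and earlier operations. A \emph{type
former} returns a type in $\Gamma$. A \emph{term former} returns a term in
$\Gamma$, whose type is again such an expression. We write $x[\sigma]$ for the
list of the $x_i[\sigma^{\Theta_i}]$, and call $F$ \emph{stable} if
$F(x)[\sigma]\equiv F(x[\sigma])$. Expressions built from stable operations
commute with substitution, so this equation is well typed.

\begin{definition}
The \emph{basic operations} and their equations are the following. Arguments
that can be inferred are not displayed.
\begin{itemize}
\item $\Pi(A,B)$, $\s{lam}$, $\s{app}$, with
  $\s{app}(\s{lam}\,b,a)\equiv b[\ext{\id,a}]$ and
  $\s{lam}(\s{app}(f[\p],\q))\equiv f$.
\item $\Sigma(A,B)$, $\s{pair}$, $\s{fst}$, $\s{snd}$, with the two
  $\beta$-rules and $\s{pair}(\s{fst}\,z,\s{snd}\,z)\equiv z$.
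\item $\s{Id}(A,a,b)$, $\refl(a)$, $\s J(C,c,b,e)$, with
  $\s J(C,c,a,\refl\,a)\equiv c$. The motive $C$ is a type in
  $\Gamma.A.\s{Id}(A[\p],a[\p],\q)$.
\item $A+B$, $\s{inl}$, $\s{inr}$, $\s{case}(C,l,r,z)$, with
  $\s{case}(C,l,r,\s{inl}\,a)\equiv l[\ext{\id,a}]$ and symmetrically.
\item $\Nat$, $\s{zero}$, $\s{suc}$, $\s{rec}(C,z,s,t)$, with
  $\s{rec}(C,z,s,\s{zero})\equiv z$ and
  $\s{rec}(C,z,s,\s{suc}\,t)\equiv s[\ext{\id,t,\s{rec}(C,z,s,t)}]$.
  The motive $C$ is a type in $\Gamma.\Nat$.
\end{itemize}
A \emph{theory} $\T$ consists of the basic operations and finitely many
\emph{additional operations}, which come with no equations. A \emph{model} of
$\T$ is a judgmental CwF with stable operations satisfying the listed equations.
A \emph{strict morphism} of models is a map on each sort, commuting judgmentally
with the CwF structure and with all operations.
\end{definition}

Examples of additional operations are the empty type and its eliminator,
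function extensionality, a universe and its decoding, and any type former whose
computation rules are expressed by terms of identity types. We call an
additional type former $F$ \emph{discrete} in a model if $\Tm(\Gamma,F(x))$ is
an h-set for all $\Gamma$ and $x$.

\begin{definition}
A model has \emph{level} $(l,m)$ if $\Con$ and all $\Ty(\Gamma)$ are $l$-types,
and all $\Sub(\Delta,\Gamma)$ and $\Tm(\Gamma,A)$ are $m$-types.
\end{definition}

A model of level $(0,0)$ is a CwF in the usual sense of HoTT/UF, with all laws
proved by reflexivity. Our starting point has a higher level.

\begin{definition}
The \emph{standard model} $\W_n$ over a universe $\U$ has the $n$-types in $\U$
as contexts, functions as substitutions, families of $n$-types in $\U$ as types,
and dependent functions as terms. Substitution is precomposition, context
extension is $\Sigma$, and the basic operations are those of the ambient theory,
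applied pointwise.
\end{definition}

The equations hold by the $\beta$- and $\eta$-rules of the ambient theory, and
any operation defined pointwise is stable. The level of $\W_n$ is $(n+1,n)$.

For $n=0$, the method of \citet{GGMS} replaces the type of h-sets in this
definition by the h-set $\s V^0$. The following elementary observation shows
that no such replacement is available for higher types.

\begin{proposition}
Let $V$ be an h-set and $\El:V\to\U$. Suppose that for all $a:V$ and
$x,y:\El\,a$ we are given $i(x,y):V$ and an equivalence
$\El(i(x,y))\simeq(x=y)$. Then every $\El\,a$ is an h-set.
\end{proposition}
\begin{proof}
A loop $u:x=x$ acts trivially on the family $y\mapsto\El(i(x,y))$, since its
image in $V$ is equal to $\refl$. It therefore acts trivially on the equivalent
family $y\mapsto(x=y)$, where it sends $\refl$ to $u$.
\end{proof}

\section{Names}\label{sec:names}

Consider a derivation built from the operations of a model. It is determined by
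its shape, together with the identifications which make the premises of each
rule fit together. Identifications lie one h-level below the things they
identify, so derivations lie one h-level below the model. This section makes
that precise.

A \emph{$k$-rule} on a type $\Jdg$ consists of a type $R$ of instances, a map
$\s{prem}:R\to\Jdg^r$ whose fibers are $k$-types, where $r$ is a numeral, and a
map $\s{concl}:R\to\Jdg$.

\begin{lemma}\label{lem:names}
Given finitely many $k$-rules on a $(k+1)$-type $\Jdg$, there is a family $\Nm$
over $\Jdg$ such that
\begin{enumerate}
\item for every instance $x$ of a rule there is a map
  $\prod_{i\le r}\Nm(\s{prem}_i\,x)\to\Nm(\s{concl}\,x)$;
\item $\sum_j\Nm(j)$ is a $k$-type, and so is each $\Nm(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Nm(j):=\sum_{m:\mathbb N}\Nm_m(j)$, where $\Nm_0(j):=\s{empty}$ and
\[
\Nm_{m+1}(j):=\Nm_m(j)+\sum_{\text{rules}}\ \sum_{x:R}
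\Big(\prod_{i\le r}\Nm_m(\s{prem}_i\,x)\Big)\times(\s{concl}\,x=j).
\]
For (1), move the given elements to a common stage $m$ along the left
injections, and then use the right injection. For (2), let
$T_m:=\sum_j\Nm_m(j)$. Contracting singletons gives
\[
T_{m+1}\simeq T_m+\sum_{\text{rules}}\ \sum_{t:(T_m)^r}
\s{fib}_{\s{prem}}(\s{pr}_1t_1,\dots,\s{pr}_1t_r).
\]
By induction each $T_m$ is a $k$-type, and hence so is
$\sum_j\Nm(j)\simeq\sum_mT_m$. Finally, $\Nm(j)$ is a fiber of the projection
from this type to $\Jdg$.
\end{proof}

We call the elements of $\Nm(j)$ \emph{names} of $j$, and say that a name is
\emph{derived} when it is obtained using the maps in (1). No equations between
names are imposed or needed.

In our applications, $\Jdg$ is a sum of total spaces $\sum_{i:I}S(i)$ of sorts
of a model. The index type $I$ is $\s{unit}$, $\Con$, $\Con\times\Con$ or
$\sum_\Gamma\Ty(\Gamma)$. We abbreviate $\Nm(i,x)$ to $\Nm(x)$.

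\begin{lemma}\label{lem:rules}
Suppose that all the $I$ and $S(i)$ are $(k+1)$-types.
\begin{enumerate}
\item Let $R$ be an iterated $\Sigma$-type, each component of which either is
  listed as a premise or ranges over a $k$-type. Then $\s{prem}$ has $k$-types
  as fibers.
\item For $\Nm$ as in Lemma~\ref{lem:names} and fixed $i$, the type
  $\sum_{x:S(i)}\Nm(x)$ is a $k$-type.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a fiber is an iterated $\Sigma$-type in which each premise $x:S(i)$ is
accompanied by an identification of $(i,x)$ with a given $j:\Jdg$. The type
$\sum_{x:S(i)}((i,x)=j)$ is empty if $j$ lies in another summand. Otherwise $j$
has the form $(i',x')$, and the type is equivalent to $i=i'$. In both cases it
is a $k$-type, as are the remaining components. The type in (2) is a fiber of
the projection to $I$ from a summand of $\sum_j\Nm(j)$.
\end{proof}

The next lemma is the source of all our improved bounds on h-levels.

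\begin{lemma}\label{lem:transfer}
Let $P$ and $N$ be families of $k$-types over $X$, with maps
$f_x:P(x)\to N(x)$. If $\sum_xN(x)$ is a $k$-type, then so is $\sum_xP(x)$.
\end{lemma}
\begin{proof}
We have $\sum_xP(x)\simeq\sum_{(x,m):\sum_xN(x)}\s{fib}_{f_x}(m)$, and each
$\s{fib}_{f_x}(m)$ is a $k$-type.
\end{proof}

\section{Lowering the h-level of types}\label{sec:types}

The first construction leaves terms and substitutions as they are. It equips
each type with a name for every one of its substitution instances.

\begin{proposition}\label{prop:types}
Let $\M$ be a model of $\T$ of level $(k+1,k)$. There is a model $\M'$ of $\T$
of level $(k,k)$ and a strict morphism $\dec-:\M'\to\M$ which is the identity on
substitutions and terms.
\end{proposition}
\begin{proof}
Let $\Jdg:=\Con+\sum_\Gamma\Ty(\Gamma)$. Take one rule each for $\diamond$,
$\Gamma.A$ and $A[\sigma]$, and one for each type former. The premises of a rule
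are its context and type arguments. Its other arguments are terms and
substitutions, which range over $k$-types. By Lemma~\ref{lem:rules} these are
$k$-rules, so Lemma~\ref{lem:names} provides $\Nm$. With $\dec-$ the first
projection, define
\begin{align*}
\Con'&:=\textstyle\sum_{\Gamma:\Con}\Nm(\Gamma)
&\Sub'(\Delta,\Gamma)&:=\Sub(\dec\Delta,\dec\Gamma)\\
\Ty'(\Gamma)&:=\textstyle\sum_{A:\Ty\dec\Gamma}\prod_{w:\Con'}
\prod_{\rho:\Sub'(w,\Gamma)}\Nm(A[\rho])
&\Tm'(\Gamma,A)&:=\Tm(\dec\Gamma,\dec A).
\end{align*}
Substitution is given by
$(A,c)[\sigma]:=(A[\sigma],\lambda w\,\rho.\,c(w,\sigma\rho))$. It is
judgmentally functorial because composition in $\M$ is judgmentally associative
and unital. A type $(A,c)$ in $\Gamma$ determines the name $c(\Gamma,\id)$ of
$A$. The name of $\Gamma.A$ is derived from this name and that of $\Gamma$, and
$\diamond$ is named by its rule. The rest of the CwF structure is that of $\M$.

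We define the operations in order. Term formers are inherited, together with
their equations. For a type former $F$, let
\[
F(x):=\big(F(\dec x),\ \lambda w\,\rho.\,d(w,x[\rho])\big).
\]
Here $d(w,x[\rho])$ is derived, by the rule for $F$, from the name of $w$ and
the names determined by the types in the list $x[\rho]$. It is a name of
$F(\dec x[\rho])\equiv F(\dec x)[\rho]$, as required. At $(w,\rho)$, the second
components of $F(x)[\sigma]$ and $F(x[\sigma])$ are $d(w,x[\sigma\rho])$ and
$d(w,x[\sigma][\rho])$. These are judgmentally equal, so $F$ is stable.

The type $\Con'$ is a $k$-type by Lemma~\ref{lem:rules}(2). For fixed $A$, the
second component of $\Ty'(\Gamma)$ is a $k$-type, and it maps to $\Nm(A)$ by
$c\mapsto c(\Gamma,\id)$. Hence $\Ty'(\Gamma)$ is a $k$-type by
Lemmas~\ref{lem:rules}(2) and~\ref{lem:transfer}.
\end{proof}

\section{Lowering the h-level of terms}\label{sec:terms}

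Terms cannot simply be paired with names, because names do not satisfy the
$\beta$- and $\eta$-rules. We instead pair a term with a witness of a
proof-relevant logical predicate. Witnesses do satisfy these rules, and a name
can be extracted from a witness.

We also keep track of some terms that should survive the construction. A
\emph{supply} in a model is a family of h-sets $G(\Gamma,A)$ with maps
$g:G(\Gamma,A)\to\Tm(\Gamma,A)$.

\begin{proposition}\label{prop:terms}
Let $\M$ be a model of $\T$ of level $(k+1,k+1)$, with a supply $(G,g)$ and a
chosen list of discrete additional type formers. There is a model $\M'$ of $\T$
of level $(k+1,k)$ and a strict morphism $\dec-:\M'\to\M$ such that
\begin{enumerate}
\item there are maps $g':G(\dec\Gamma,\dec A)\to\Tm'(\Gamma,A)$ with
  $\dec{g'(y)}\equiv g(y)$;
\item for each chosen $F$, the map
  $\Tm'(\Gamma,F(x))\to\Tm(\dec\Gamma,\dec{F(x)})$ is an equivalence.
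\end{enumerate}
\end{proposition}

The proof takes up the rest of this section.

\subsection{Worlds and thunks}

Let $\Jdg$ be the sum of the total spaces of all four sorts of $\M$. Take one
rule for each constructor of the CwF structure, including the center of
$\Sub(\Gamma,\diamond)$, and one for each operation of $\T$. All arguments of
these rules are premises. Add two rules with premises $\Gamma$ and $A$:
\begin{itemize}
\item the \emph{supply rule} concludes $g(y)$, given $y:G(\Gamma,A)$;
\item the \emph{set rule} concludes $t$, given
  $(h,t):\s{isSet}(\Tm(\Gamma,A))\times\Tm(\Gamma,A)$.
\end{itemize}
The type of such pairs $(h,t)$ is an h-set, since it is one whenever it is
inhabited. Thus all our rules are $k$-rules, and we obtain $\Nm$. When deriving
a name we often omit premises that are contexts or types whose names are at
hand.

A \emph{world} is a context of $\M$ with a name. For worlds $v$ and $w$, put
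\[
\Hom(v,w):=\sum_{\tau:\Sub(v,w)}\ \prod_{u\text{ world}}\ \prod_{\xi:\Sub(u,v)}
\big(\Nm(\xi)\to\Nm(\tau\xi)\big).
\]
The identity is $(\id,\lambda u\,\xi\,m.\,m)$, and the composite of $(\tau,f)$
and $(\tau',f')$ is
$(\tau\tau',\lambda u\,\xi\,m.\,f(u,\tau'\xi,f'(u,\xi,m)))$. The category laws
hold judgmentally. A morphism $(\tau,f)$ gives a name of $\tau$, by applying $f$
to the name of $\id$. Conversely, a name of $\tau$ gives a morphism, by the rule
for composition. We write $\tau$ for $(\tau,f)$.

A \emph{predicate} on a context $\Gamma$ is a family of $k$-types $P(w,\rho)$,
indexed by worlds $w$ and $\rho:\Sub(w,\Gamma)$. A predicate on a type
$A:\Ty(\Gamma)$ is a family of $k$-types $P(w,\rho,a)$, where also
$a:\Tm(w,A[\rho])$. We define the $k$-types of \emph{thunks}
\[
\Box P(w,\rho):=\prod_{v}\prod_{\tau:\Hom(v,w)}P(v,\rho\tau),\qquad
\Box P(w,\rho,a):=\prod_{v}\prod_{\tau:\Hom(v,w)}P(v,\rho\tau,a[\tau]).
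\]
Thunks are subject to no naturality condition. They restrict along morphisms of
worlds by $\gamma\cdot\tau:=\lambda u\,\tau'.\,\gamma(u,\tau\tau')$, and we have
$\gamma\cdot\id\equiv\gamma$ and
$(\gamma\cdot\tau)\cdot\tau'\equiv\gamma\cdot(\tau\tau')$.

\subsection{The CwF structure}

An element of a sort of $\M'$ is an element of the same sort of $\M$ with extra
components, and $\dec-$ forgets these. We use one letter for both elements, and
leave $w$ and $\rho$ implicit where possible.

\begin{definition}\label{def:glue}
The sorts of $\M'$ are as follows.
\begin{itemize}
\item A context is $\Gamma:\Con$ with a name, a predicate $P_\Gamma$, and maps
\[
\up_\Gamma:\Nm(\rho)\to P_\Gamma(w,\rho),\qquad
\dn_\Gamma:\Box P_\Gamma(w,\rho)\to\Nm(\rho).
\]
\item A substitution is $\sigma:\Sub(\Delta,\Gamma)$ with maps
  $\sigma^\circ:\Box P_\Delta(w,\rho)\to P_\Gamma(w,\sigma\rho)$.
\item A type is $A:\Ty(\Gamma)$ with a predicate $P_A$ and, for each
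  $\gamma:\Box P_\Gamma(w,\rho)$,
\[
\name_A(\gamma):\Nm(A[\rho]),\quad
\up_A^\gamma:\Nm(a)\to P_A(w,\rho,a),\quad
\dn_A^\gamma:\Box P_A(w,\rho,a)\to\Nm(a).
\]
\item A term is $t:\Tm(\Gamma,A)$ with maps
  $t^\circ:\Box P_\Gamma(w,\rho)\to P_A(w,\rho,t[\rho])$.
\end{itemize}
\end{definition}

It is essential that $P_A$ does not depend on $\gamma$. This is what allows
context extension and dependent elimination to work although thunks need not be
natural.

The maps above extend to maps with values in thunks:
\begin{align*}
\sigma^\sharp\delta&:=\lambda v\,\tau.\,\sigma^\circ(\delta\cdot\tau)
&\Up_\Gamma m&:=\lambda v\,\tau.\,\up_\Gamma(m[\tau])\\
t^\sharp\gamma&:=\lambda v\,\tau.\,t^\circ(\gamma\cdot\tau)
&\Up_A^\gamma m&:=\lambda v\,\tau.\,\up_A^{\gamma\cdot\tau}(m[\tau])
\end{align*}
Here $m[\tau]$ is the name of $\rho\tau$, respectively $a[\tau]$, derived from
$m$ and the name of $\tau$. A term $t$ of type $A$ now has names
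\[
\name_t(\gamma):=\dn_A^\gamma(t^\sharp\gamma):\Nm(t[\rho]).
\]
Moreover, every context $\Gamma$ of $\M'$ is a world, and applying $\Up_\Gamma$
to the name of $\id$ gives a \emph{generic thunk}
$\gamma_\Gamma:\Box P_\Gamma(\Gamma,\id)$.

\begin{lemma}\label{lem:level}
The sorts of $\M'$ have level $(k+1,k)$.
\end{lemma}
\begin{proof}
Predicates form a $(k+1)$-type, by univalence. The other extra components of
contexts and types range over $k$-types. So $\Con'$ and $\Ty'(\Gamma)$ are
$(k+1)$-types. For fixed $t$, the possible $t^\circ$ form a $k$-type, and each
gives $\name_t(\gamma_\Gamma):\Nm(t)$. Hence $\Tm'(\Gamma,A)$ is a $k$-type by
Lemmas~\ref{lem:rules}(2) and~\ref{lem:transfer}. The same argument applies to
$\Sub'(\Delta,\Gamma)$, using
$\dn_\Gamma(\sigma^\sharp\gamma_\Delta):\Nm(\sigma)$.
\end{proof}

We turn to the structure. Put
\[
\id^\circ\gamma:=\gamma(w,\id),\qquad
(\sigma\sigma')^\circ:=\sigma^\circ\circ\sigma'^\sharp,\qquad
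t[\sigma]^\circ:=t^\circ\circ\sigma^\sharp,\qquad
P_{A[\sigma]}(w,\rho,a):=P_A(w,\sigma\rho,a).
\]
The other three components of $A[\sigma]$ at $\delta$ are those of $A$ at
$\sigma^\sharp\delta$. For context extension, put
\[
P_{\Gamma.A}(w,\rho):=P_\Gamma(w,\p\rho)\times P_A(w,\p\rho,\q[\rho]).
\]
By the $\eta$-rules, every thunk of this predicate is judgmentally of the form
$\ext{\gamma,\alpha}:=\lambda v\,\tau.\,(\gamma(v,\tau),\alpha(v,\tau))$. We
define
\[
\p^\circ\ext{\gamma,\alpha}:=\gamma(w,\id),\qquad
\q^\circ\ext{\gamma,\alpha}:=\alpha(w,\id),\qquad
\ext{\sigma,t}^\circ\delta:=(\sigma^\circ\delta,t^\circ\delta).
\]
The name of $\Gamma.A$ is derived from that of $\Gamma$ and
$\name_A(\gamma_\Gamma)$. Since $\rho\equiv\ext{\p\rho,\q[\rho]}$, we can derive
$\dn_{\Gamma.A}\ext{\gamma,\alpha}$ from $\dn_\Gamma\gamma$ and
$\dn_A^\gamma\alpha$. Given a name $m$ of $\rho$, we derive names $m_1$ of
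$\p\rho$ and $m_2$ of $\q[\rho]$, and set
$\up_{\Gamma.A}m:=(\up_\Gamma m_1,\up_A^{\Up_\Gamma m_1}m_2)$. Finally, let
$P_\diamond:=\s{unit}$, and let $\dn_\diamond$ transport the name of the center
of $\Sub(w,\diamond)$ to $\rho$.

\begin{lemma}
This makes $\M'$ a judgmental CwF.
\end{lemma}
\begin{proof}
Let $y$ be a substitution or a term. Unfolding the definitions, and using the
two laws of restriction, we obtain
\begin{equation}\label{eq:sharp}
\begin{gathered}
(y^\sharp\gamma)\cdot\tau\equiv y^\sharp(\gamma\cdot\tau)\qquad
(y^\sharp\gamma)(w,\id)\equiv y^\circ\gamma\qquad
\ext{\gamma,\alpha}\cdot\tau\equiv\ext{\gamma\cdot\tau,\alpha\cdot\tau}\\
\id^\sharp\gamma\equiv\gamma\qquad
(\sigma\sigma')^\sharp\equiv\sigma^\sharp\circ\sigma'^\sharp\qquad
t[\sigma]^\sharp\equiv t^\sharp\circ\sigma^\sharp\\
\p^\sharp\ext{\gamma,\alpha}\equiv\gamma\qquad
\q^\sharp\ext{\gamma,\alpha}\equiv\alpha\qquad
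\ext{\sigma,t}^\sharp\delta\equiv\ext{\sigma^\sharp\delta,t^\sharp\delta}
\end{gathered}
\end{equation}
For example,
$(\sigma\sigma')^\sharp\delta
\equiv\lambda v\,\tau.\,\sigma^\circ(\sigma'^\sharp(\delta\cdot\tau))
\equiv\lambda v\,\tau.\,\sigma^\circ((\sigma'^\sharp\delta)\cdot\tau)
\equiv\sigma^\sharp(\sigma'^\sharp\delta)$.

The second line of \eqref{eq:sharp} gives associativity, the law
$\sigma\,\id\equiv\sigma$, and the functoriality of substitution in types and
terms. The equation $(y^\sharp\gamma)(w,\id)\equiv y^\circ\gamma$ gives
$\id\,\sigma\equiv\sigma$ and the two projection laws. It also shows that
$\ext{\p\sigma,\q[\sigma]}^\circ\delta$ is the pair of the two projections of
$\sigma^\circ\delta$, which is $\sigma^\circ\delta$ by $\eta$. Both components
of $\Sub'(\Gamma,\diamond)$ are contractible.
\end{proof}

\subsection{Local expressions}

We now define the operations of $\T$ in order. One criterion will prove all of
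them stable. Fix an operation with arguments $x$ in a context $\Gamma$ of $\M'$,
and assume that the earlier operations are defined and stable. A
\emph{constituent} is an argument, or a type or term built from the arguments by
earlier operations. It lives in some extension $\Gamma.\Theta$.

\begin{definition}
An expression $E(x,w,\rho,\gamma)$ is \emph{local} if $\Gamma$, $\rho$ and
$\gamma$ enter it only through constituents. Each constituent must be
substituted by, or have a component evaluated at, a substitution
$\ext{\rho\tau,a_1,\dots,a_s}$ and, if a thunk is required,
$\ext{\gamma\cdot\tau,\alpha_1,\dots,\alpha_s}$. Here $\tau$, the $a_i$ and the
$\alpha_i$ are variables or are themselves local.
\end{definition}

\begin{lemma}\label{lem:local}
If $E$ is local, then
$E(x[\sigma],w,\rho,\delta)\equiv E(x,w,\sigma\rho,\sigma^\sharp\delta)$.
Consequently, an operation on $\M'$ which lies over the corresponding operation
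of $\M$, and whose extra components are local, is stable.
\end{lemma}
\begin{proof}
Replacing $x$ by $x[\sigma]$ replaces a constituent $y$ in $\Gamma.\Theta$ by
$y[\sigma^\Theta]$. By definition, evaluating $y[\sigma^\Theta]$ at a
substitution and a thunk is evaluating $y$ at their images under $\sigma^\Theta$
and $(\sigma^\Theta)^\sharp$. By \eqref{eq:sharp},
\[
\sigma^\Theta\ext{\rho\tau,\vec a}\equiv\ext{\sigma\rho\tau,\vec a},\qquad
(\sigma^\Theta)^\sharp\ext{\delta\cdot\tau,\vec\alpha}\equiv
\ext{(\sigma^\sharp\delta)\cdot\tau,\vec\alpha}.
\]
The first claim follows by induction on $E$. For a component of $F$, its two
sides are the corresponding components of $F(x[\sigma])$ and $F(x)[\sigma]$.
\end{proof}

To name an argument which binds variables, we pass to a larger world. Given
$\gamma:\Box P_\Gamma(w,\rho)$ and a type $A$ in $\Gamma$, let $w^A$ be the
context $w.A[\rho]$, with name derived from that of $w$ and $\name_A(\gamma)$.
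Derive names of $\p$ and $\q$. The first gives a morphism $\pi:\Hom(w^A,w)$.
Applying $\Up_A^{\gamma\cdot\pi}$ to the second gives
$\alpha_0:\Box P_A(w^A,\rho\p,\q)$. Put
\[
\gamma^A:=\ext{\gamma\cdot\pi,\alpha_0}:\Box P_{\Gamma.A}(w^A,\rho^+).
\]
Iterating along a telescope gives $\gamma^\Theta$, which has the form allowed in
a local expression. Every argument $x_i$ of an operation $F$ then has a name
$\name_{x_i}(\gamma^{\Theta_i})$. From these and the name of $w$, the rule for
$F$ derives
\[
\s{nm}_F(x,\gamma):\Nm(F(x)[\rho]).
\]
This expression is local, and it does not refer to $F$ in $\M'$. We use it in
two ways. For \emph{every} type former we set
$\name_{F(x)}(\gamma):=\s{nm}_F(x,\gamma)$. For a term former with result type
$C$, we call
\[
\up_C^\gamma(\s{nm}_F(x,\gamma)):P_C(w,\rho,F(x)[\rho])
\]
its \emph{default witness}.

All components defined below are local, as are the proofs that the predicates
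take values in $k$-types. So Lemma~\ref{lem:local} applies in each case. What
remains is to give the components and check the equations, whose underlying
parts hold in $\M$.

\subsection{$\Pi$-types and $\Sigma$-types}

\begin{lemma}
$\M'$ supports $\Pi$-types.
\end{lemma}
\begin{proof}
Define
\begin{gather*}
P_{\Pi(A,B)}(w,\rho,f):=\prod_{a:\Tm(w,A[\rho])}
\big(\Box P_A(w,\rho,a)\to P_B(w,\ext{\rho,a},\s{app}(f,a))\big),\\
(\s{lam}\,b)^\circ\gamma:=\lambda a\,\alpha.\,b^\circ\ext{\gamma,\alpha},\qquad
\s{app}(f,a)^\circ\gamma:=f^\circ\gamma\,(a[\rho])\,(a^\sharp\gamma).
\end{gather*}
For a name $m$ of $f$, let
$\up^\gamma m:=\lambda a\,\alpha.\,\up_B^{\ext{\gamma,\alpha}}m'$. Here $m'$ is
the name of $\s{app}(f,a)$ derived from $m$, $\dn_A^\gamma\alpha$,
$\name_A(\gamma)$ and $\name_B(\gamma^A)$. For a thunk $\varphi$ at $f$, form
\[
\lambda v\,\tau.\,\varphi(v,\pi\tau)\,(\q[\tau])\,(\alpha_0\cdot\tau)
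\ :\ \Box P_B(w^A,\rho^+,\s{app}(f[\p],\q)).
\]
Applying $\dn_B^{\gamma^A}$ and then the rule for $\s{lam}$ gives a name of
$\s{lam}(\s{app}(f[\p],\q))\equiv f$. This is $\dn^\gamma\varphi$. The two
equations follow from \eqref{eq:sharp}:
\begin{gather*}
\s{app}(\s{lam}\,b,a)^\circ\gamma\equiv b^\circ\ext{\gamma,a^\sharp\gamma}
\equiv b[\ext{\id,a}]^\circ\gamma,\\
\s{lam}(\s{app}(f[\p],\q))^\circ\gamma\equiv
\lambda a\,\alpha.\,f^\circ\gamma\,a\,\alpha\equiv f^\circ\gamma.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}
$\M'$ supports $\Sigma$-types.
\end{lemma}
\begin{proof}
Define
\[
P_{\Sigma(A,B)}(w,\rho,z):=P_A(w,\rho,\s{fst}\,z)\times
P_B(w,\ext{\rho,\s{fst}\,z},\s{snd}\,z).
\]
Let $\s{pair}(a,b)^\circ\gamma:=(a^\circ\gamma,b^\circ\gamma)$, and let
$(\s{fst}\,z)^\circ\gamma$ and $(\s{snd}\,z)^\circ\gamma$ be the projections of
$z^\circ\gamma$. The three equations are those of the ambient product.

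From a name $m$ of $z$, derive names $m_1$ and $m_2$ of its projections, and put
$\up^\gamma m:=(\up_A^\gamma m_1,\up_B^{\ext{\gamma,\Up_A^\gamma m_1}}m_2)$. A
thunk at $z$ splits into thunks $\alpha$ and $\alpha'$. From
$\dn_A^\gamma\alpha$ and $\dn_B^{\ext{\gamma,\alpha}}\alpha'$ we derive a name
of $\s{pair}(\s{fst}\,z,\s{snd}\,z)\equiv z$, which defines $\dn^\gamma$.
\end{proof}

\subsection{Identity types, sums and natural numbers}

For these types, a witness either is a bare name or records a constructor. The
eliminators compute on constructors, and otherwise fall back on names.

\begin{lemma}
$\M'$ supports identity types.
\end{lemma}
\begin{proof}
The type $X:=\sum_{y:\Tm(w,A[\rho])}\Tm(w,\s{Id}(A[\rho],a[\rho],y))$ is a
$(k+1)$-type. So we obtain a $k$-type by setting
\[
P_{\s{Id}(A,a,b)}(w,\rho,e):=\Nm(e)+\big((a[\rho],\refl(a[\rho]))=_X(b[\rho],e)\big).
\]
Let $\up^\gamma$ be the left injection. To define $\dn^\gamma$, evaluate the
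thunk at $(w,\id)$. In the left case return the name. In the right case, derive
a name of $\refl(a[\rho])$ from $\name_a(\gamma)$ and transport it along the
identification.

Let $\refl(a)^\circ\gamma$ be the right injection of reflexivity. We define
$\s J(C,c,b,e)^\circ\gamma$ by cases on $e^\circ\gamma$. In the left case return
the default witness. In the right case, transport $c^\circ\gamma$ along the
given identification, in the family
\[
(y,e'):X\ \longmapsto\
P_C\big(w,\ext{\rho,y,e'},\s J(C[\rho^{++}],c[\rho],y,e')\big).
\]
The element $c^\circ\gamma$ lies over $(a[\rho],\refl(a[\rho]))$ by the equation
for $\s J$ in $\M$. If $e$ is $\refl(a)$, the transport is along reflexivity and
computes to $c^\circ\gamma$.
\end{proof}

\begin{lemma}
$\M'$ supports binary sums.
\end{lemma}
\begin{proof}
Let $P_{A+B}(w,\rho,z)$ be the sum of $\Nm(z)$, of
\[
\sum_{a:\Tm(w,A[\rho])}\Nm(a)\times\Box P_A(w,\rho,a)\times(\s{inl}\,a=z),
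\]
and of the corresponding type for $B$ and $\s{inr}$. It is a $k$-type by
Lemma~\ref{lem:rules}(2). Again $\up^\gamma$ is the first injection, and
$\dn^\gamma$ evaluates the thunk at $(w,\id)$. It returns a bare name unchanged.
On $(a,m,\alpha,u)$ it derives a name of $\s{inl}\,a$ from $m$ and transports it
along $u$.

Put $(\s{inl}\,a)^\circ\gamma:=(a[\rho],\name_a(\gamma),a^\sharp\gamma,\refl)$
in the second summand. Define $\s{case}(C,l,r,z)^\circ\gamma$ by cases on
$z^\circ\gamma$. On a bare name return the default witness. On $(a,m,\alpha,u)$,
transport $l^\circ\ext{\gamma,\alpha}$ along $u$ in the family
\[
z'\longmapsto P_C\big(w,\ext{\rho,z'},\s{case}(C[\rho^+],l[\rho^+],r[\rho^+],z')\big).
\]
For $z\equiv\s{inl}\,a$ this computes to
$l^\circ\ext{\gamma,a^\sharp\gamma}\equiv l[\ext{\id,a}]^\circ\gamma$. The third
summand is treated symmetrically throughout.
\end{proof}

The natural numbers need more care. Their recursor must commute judgmentally
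with both substitution and restriction, even when it is applied to a variable.
We arrange this by defining it once, for all motives.

\begin{lemma}
$\M'$ supports natural numbers.
\end{lemma}
\begin{proof}
Let $\Num(w,t)$, for $t:\Tm(w,\Nat)$, be the inductive family with constructors
\begin{gather*}
\s{ne}:\Nm(t)\to\Num(w,t),\qquad \s{zr}:\Num(w,\s{zero}),\\
\s{sc}:\textstyle\prod_t\big(\Nm(t)\to\Box\Num(w,t)\to\Num(w,\s{suc}\,t)\big),
\end{gather*}
where $\Box\Num(w,t):=\prod_v\prod_{\tau:\Hom(v,w)}\Num(v,t[\tau])$. An element
of $\Num(w,t)$ amounts to a label in
\[
\Nm(t)+(\s{zero}=t)+\textstyle\sum_{t'}\Nm(t')\times(\s{suc}\,t'=t)
\]
together with a family of subtrees. The labels form a $k$-type by
Lemma~\ref{lem:rules}(2). An identification of two trees consists of an
identification of their labels and identifications of corresponding subtrees. By
induction on the first tree, such identifications form a $(k-1)$-type. Thus
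$\Num(w,t)$ is a $k$-type.

Put $P_\Nat(w,\rho,t):=\Num(w,t)$ and $\up^\gamma:=\s{ne}$. The map $\dn^\gamma$
evaluates at $(w,\id)$. It sends $\s{ne}\,m$ to $m$, and the other constructors
to the derived names of $\s{zero}$ and $\s{suc}\,t$. Let
$\s{zero}^\circ\gamma:=\s{zr}$ and
$(\s{suc}\,t)^\circ\gamma:=\s{sc}(t[\rho],\name_t(\gamma),t^\sharp\gamma)$.

A \emph{recursion datum} $D$ at $w$ consists of types $Q(v,\tau,t)$, for
$\tau:\Hom(v,w)$ and $t:\Tm(v,\Nat)$, and methods
\begin{align*}
D_{\s{ne}}(v,\tau,t)&:\Nm(t)\to Q(v,\tau,t),\\
D_{\s{zr}}(v,\tau)&:Q(v,\tau,\s{zero}),\\
D_{\s{sc}}(v,\tau,t)&:\Box\Num(v,t)\to
\Big(\textstyle\prod_u\prod_{\tau':\Hom(u,v)}Q(u,\tau\tau',t[\tau'])\Big)\to
Q(v,\tau,\s{suc}\,t).
\end{align*}
It restricts to a datum $D\cdot\tau$ by precomposition. By recursion on
$y:\Num(w,t)$, for all $D$ at once, define $R(D,y):Q(w,\id,t)$ by
\begin{gather*}
R(D,\s{ne}\,m):=D_{\s{ne}}(w,\id,t,m),\qquad R(D,\s{zr}):=D_{\s{zr}}(w,\id),\\
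R(D,\s{sc}(t,m,\nu)):=D_{\s{sc}}\big(w,\id,t,\nu,
\lambda v\,\tau.\,R(D\cdot\tau,\nu(v,\tau))\big).
\end{gather*}
Note that $R$ does not depend on any context of $\M'$.

Now let $x=(C,z,s)$ be a motive and two branches in $\M'$, and let
$\gamma:\Box P_\Gamma(w,\rho)$. Define a datum $D(\gamma)$ by
\begin{align*}
Q(v,\tau,t)&:=P_C(v,\ext{\rho\tau,t},\s{rec}(x[\rho\tau],t)),
&D_{\s{zr}}(v,\tau)&:=z^\circ(\gamma\cdot\tau),\\
D_{\s{ne}}(v,\tau,t,m)&:=\up_C^{\ext{\gamma\cdot\tau,\,\Up_\Nat^{\gamma\cdot\tau}m}}m',
&D_{\s{sc}}(v,\tau,t,\nu,\kappa)&:=s^\circ\ext{\gamma\cdot\tau,\nu,\kappa}.
\end{align*}
Here $m'$ is the name of $\s{rec}(x[\rho\tau],t)$ derived from $m$ and the names
of $C$, $z$ and $s$ obtained from $\gamma\cdot\tau$. The methods are well typed
by the equations for $\s{rec}$ in $\M$. The expression $D(\gamma)$ is local. It
depends on $\rho$, $\gamma$ and $\tau$ only through $\rho\tau$ and
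$\gamma\cdot\tau$, so $D(\gamma)\cdot\tau\equiv D(\gamma\cdot\tau)$.

Set $\s{rec}(x,t)^\circ\gamma:=R(D(\gamma),t^\circ\gamma)$. At $\s{zero}$ this
is $z^\circ\gamma$. At a successor we compute
\begin{align*}
\s{rec}(x,\s{suc}\,t)^\circ\gamma
&\equiv s^\circ\ext{\gamma,\ t^\sharp\gamma,\
\lambda v\,\tau.\,R(D(\gamma\cdot\tau),t^\circ(\gamma\cdot\tau))}\\
&\equiv s^\circ\ext{\gamma,\ t^\sharp\gamma,\ \s{rec}(x,t)^\sharp\gamma}
\equiv s[\ext{\id,t,\s{rec}(x,t)}]^\circ\gamma.\qedhere
\end{align*}
\end{proof}

\subsection{Additional operations}

\begin{proof}[Proof of Proposition~\ref{prop:terms}]
Interpret each additional term former by its default witness. For an additional
type former $F$ which is not on the chosen list, put
\[
P_{F(x)}(w,\rho,a):=\Nm(a),\qquad\up^\gamma m:=m,\qquad
\dn^\gamma\alpha:=\alpha(w,\id).
\]
If $F$ is on the list, put $P_{F(x)}(w,\rho,a):=\s{unit}$. Then $\up^\gamma$ is
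trivial, and $\dn^\gamma$ names $a$ by the set rule, which applies because
$\Tm(w,F(x[\rho]))$ is an h-set. All these components are local, and there are
no equations to check. So $\M'$ is a model of $\T$, whose level is given by
Lemma~\ref{lem:level}. The first projections form a strict morphism by
construction.

Claim (2) holds because, for a chosen $F$, the component $t^\circ$ ranges over a
contractible type. For claim (1), let $y:G(\dec\Gamma,\dec A)$. The supply rule
derives a name of $g(y)$ from the name of $\Gamma$ and $\name_A(\gamma_\Gamma)$.
Together with $\dn_\Gamma\gamma$, this gives a name $m_\gamma$ of $g(y)[\rho]$.
Put $g'(y):=(g(y),\lambda w\,\rho\,\gamma.\,\up_A^\gamma m_\gamma)$.
\end{proof}

\section{A category with families for $n$-types}\label{sec:main}

The two constructions can now be alternated.

\begin{theorem}\label{thm:main}
Let $n$ be a numeral, and let $\T$ be a theory whose additional operations are
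given stable interpretations in $\W_n$. There is a model $\C$ of $\T$, whose
contexts, substitutions, types and terms form h-sets, and a strict morphism
$\dec-:\C\to\W_n$. Moreover, the decoding map
\[
\Tm_\C(\Gamma,A)\longrightarrow\prod_{\gamma:\dec\Gamma}\dec A\,\gamma
\]
\begin{enumerate}
\item has a section whenever its codomain is an h-set;
\item is an equivalence when $A$ is $F(x)$, for an additional type former $F$
  which is discrete in $\W_n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Starting from $\W_n$, apply Proposition~\ref{prop:types} with $k=n$. Then, for
$k=n-1,\dots,0$, apply Proposition~\ref{prop:terms} followed by
Proposition~\ref{prop:types}. This produces models of levels
\[
(n+1,n),\ (n,n),\ (n,n-1),\ (n-1,n-1),\ \dots,\ (1,0),\ (0,0).
\]
Let $\C$ be the last of them, and let $\dec-$ be the composite of the strict
morphisms.

Equip $\W_n$ with the supply
$G(\Gamma,A):=\s{isSet}(\Tm(\Gamma,A))\times\Tm(\Gamma,A)$, where $g$ is the
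second projection. Both propositions lift a supply, the first one trivially. We
therefore obtain maps $g:G(\dec\Gamma,\dec A)\to\Tm_\C(\Gamma,A)$ with
$\dec{g(h,t)}\equiv t$, which proves (1). For (2), choose at every step the
formers that are discrete in $\W_n$. Each step induces an equivalence on their
terms, so they remain discrete, and the composite is an equivalence.
\end{proof}

By (1), a closed type of $\C$ which decodes to a proposition has a term in $\C$
exactly when that proposition holds. By (2), adding $\s{unit}$ as a type former
gives a unit type with a unique term. Each use of Proposition~\ref{prop:terms}
raises the universe level by one, so if $\W_n$ is taken over $\U_\ell$, the
sorts of $\C$ lie in $\U_{\ell+n+1}$.

\begin{remark}
For $n=0$ only Proposition~\ref{prop:types} is used. The decoding is then the
identity on substitutions and terms, so $\C$ satisfies equality reflection. For
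$n\ge1$ we do not claim that all terms lift. If the type of h-sets is among the
types, this would give a surjection onto it from an h-set, and we assume no such
principle.
\end{remark}

\subsection{Iterative sets}

Recall from \citet{GGMS} that $\s V^0$ is an h-set with a family of h-sets
$\El^0$. The category $\mathcal V$ has objects $x:\s V^0$ and morphisms
$\El^0x\to\El^0y$. In its CwF structure, a type in context $x$ is a map
$\El^0x\to\s V^0$, and a term is a section of the decoded family. This data is
retained in $\C$.

\begin{corollary}
Suppose $\T$ has type formers $\s V$ and $\s E(a)$, for $a$ a term of $\s V$,
interpreted by $\s V^0$ and $\El^0$. Then there is a full and faithful functor
$I:\mathcal V\to\C$ with $\dec{Ix}\simeq\El^0x$. The types in context $x$ of
$\mathcal V$ correspond to the terms $a:\Tm_\C(Ix,\s V)$, and their terms
correspond to $\Tm_\C(Ix,\s E(a))$.
\end{corollary}
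\begin{proof}
Both formers are discrete. By Theorem~\ref{thm:main}(2), each $x:\s V^0$ is the
decoding of a unique closed term $\hat x$ of $\s V$. Put
$Ix:=\diamond.\s E(\hat x)$. In both $\C$ and $\W_n$, a substitution into such a
context consists of the unique substitution into $\diamond$ and a term of
$\s E$. Hence decoding is an equivalence on $\Sub_\C(Ix,Iy)$. It preserves
identities and composition, so its inverse defines $I$ on morphisms. The last
claim is again Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{Univalent universes}

Let $\T_n$ be the theory with the following additional operations:
\begin{itemize}
\item the empty type and its eliminator, the unit type, and function
  extensionality;
\item for $j<n$, a type $\s U_j$, types $\El_j(a)$ for terms $a$ of $\s U_j$,
  and a term asserting that $\s U_j$ is univalent;
\item codes in each $\s U_j$ for the empty and unit types and for $\Pi$,
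  $\Sigma$, $\s{Id}$, $+$ and $\Nat$, each with an equivalence between its image
  under $\El_j$ and the corresponding type;
\item for $j+1<n$, codes in $\s U_{j+1}$ for $\s U_j$ and for each $\El_j(a)$,
  again with such equivalences.
\end{itemize}

\begin{corollary}\label{cor:syntax}
The theory $\T_n$ has a model of level $(0,0)$ with a strict morphism to $\W_n$,
under which $\s U_j$ decodes to the type of all $j$-types in $\U_j$. Suppose in
addition that the ambient theory has the initial set-level CwF $\mathcal S$ with
the structure of $\T_n$, for instance as a quotient inductive-inductive type.
Then there are functions
\[
[\![\Gamma]\!]:\U_n,\qquad
[\![\sigma]\!]:[\![\Delta]\!]\to[\![\Gamma]\!],\qquad
[\![A]\!]:[\![\Gamma]\!]\to\U_n,\qquad
[\![t]\!]:\textstyle\prod_{\gamma}[\![A]\!]\,\gamma
\]
on the sorts of $\mathcal S$ which take every operation to its standard
interpretation.
\end{corollary}
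\begin{proof}
Take $\W_n$ over $\U_n$. The $j$-types in $\U_j$ form a $(j+1)$-type in
$\U_{j+1}$, which is univalent and closed under the listed type formers.
Interpret the codes by the ambient type formers, the equivalences by identity
maps, and the remaining operations by their ambient counterparts. All of this is
pointwise, and hence stable. Now apply Theorem~\ref{thm:main}. Since the sorts
of $\C$ are h-sets, initiality gives a morphism $\mathcal S\to\C$, which we
compose with $\dec-$.
\end{proof}

The whole range of h-levels is used here: for $n\ge 1$, the decoding of
$\s U_{n-1}$ is not an $(n-1)$-type \citep{KrausSattler}.

\subsection{Semisimplicial types}

For a numeral $m$ one can write down the type of the first $m$ levels of a
semisimplicial type: a type $X_0$, a family $X_1$ over pairs of points, a family
$X_2$ over boundaries of triangles, and so on. The difficulty is to do so for a
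variable $m$. \citet{ACK} give a recursion which achieves this using a strict
equality. In $\C$, ordinary identity can play that role.

\begin{corollary}
For every numeral $j$ and universe $\U$ there is a family $\s{SST}_j$ over
$\mathbb N$ with the following property. For each numeral $m$, the type
$\s{SST}_j(m)$ is equivalent to the type of the first $m$ levels of a
semisimplicial type whose families take values in the $j$-types of $\U$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $n=j+1$, a unit type, and formers $\s U$ and
$\El$ interpreted by the $j$-types of $\U$. The types in a context $\Gamma$ of
$\C$ form a category $\mathcal T(\Gamma)$, with hom-sets $\Tm(\Gamma.A,B[\p])$.
Let $\Delta_+$ be the category of finite ordinals $[i]=\{0,\dots,i\}$ and
strictly increasing maps.

By recursion on $m:\mathbb N$ we define a context $\Gamma_m$ and a functor
$M_m:\Delta_+^{\mathrm{op}}\to\mathcal T(\Gamma_m)$. Let $\Gamma_0:=\diamond$,
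with $M_0$ constant at the unit type. Let
$\Gamma_{m+1}:=\Gamma_m.(M_m[m]\to\s U)$. Write $X$ for its last variable and
$M$ for the weakening of $M_m$. Using named variables in $\C$, put
\[
M_{m+1}[i]:=\Sigma\big(x:M[i]\big).\ \prod_{f:[m]\to[i]}\El\big(X(M(f)\,x)\big),
\]
where the product over the finitely many $f$ is an iterated binary product. A
map $g:[i']\to[i]$ acts by $(x,y)\mapsto(M(g)\,x,(y_{gf})_f)$, where $y_{gf}$ is
transported along $M(gf)=M(f)\circ M(g)$. The functor laws for the first
component are those of $M$. For the second component they compare transports
along parallel identifications in an h-set of terms, so they hold as well.

Put $\s{SST}_j(m):=\dec{\Gamma_m}$. On numerals, the recursion unfolds to the
usual explicit expressions for contexts, skeleta and face maps, apart from the
transports. The explicit face maps are tuples of projections and compose
judgmentally. By induction on the numeral $m$, each transport is therefore along
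a loop in an h-set, and can be removed. So $\Gamma_m$ is equal to the explicit
context, and the strict morphism $\dec-$ takes this to the explicit type.
\end{proof}

\section{Relationship to other internal models in HoTT/UF}\label{sec:related}

\subsection{Set-level universes}

\citet{AK} obtain a set model from an inductive-recursive universe, and
\citet{GGMS} obtain one from iterative sets. \citet{NvdW} derive both from a
general construction, which also gives presheaf and assembly models. Its input
is a comprehension category with a universe, whose terms form h-sets from the
start. \citet{GS} generalize $\s V^0$ to higher h-levels, but the resulting
universes are no longer h-sets. Theorem~\ref{thm:main} differs from all of these
in giving a set-level CwF that decodes to higher types. On the other hand, the
model of \citet{GGMS} has strictly closed universes and is formalized in large
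part. The present paper has not been formalized.

\subsection{Coherent syntax}

Another approach weakens the notion of CwF until the standard model is an
instance. \citet{AKX} allow the types to form a groupoid. For a theory with
$\Pi$-types and a base family, they prove that the resulting syntax is still an
h-set, and so interpret it in the univalent type of h-sets. \citet{Chen} defines
2-coherent wild CwFs, which include both the syntax and a universe.
\citet{Kraus} defines $\infty$-CwFs in two-level type theory, and conjectures
that the syntax is initial among them. We prove no initiality statement of this
kind. We construct the interpretation, for every finite h-level, without
choosing a notion of higher CwF. \citet{Altenkirch} analyzes why direct
interpretations of the syntax of semisimplicial types need uniqueness of
identity proofs, and announces a separate treatment of groupoid semantics.

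\subsection{Logical predicates and forcing}

The ingredients of our constructions come from elsewhere. Attaching data to all
substitution instances of a type, as in Section~\ref{sec:types}, is the pattern
of the right adjoint splitting used by \citet{Hofmann}, and names of types play
the part of inductive-recursive codes. In Section~\ref{sec:terms}, predicates
indexed by varying contexts go back to \citet{JT}. The maps $\up$ and $\dn$ are
the reflection and reification of normalization by evaluation
\citep{BS,AHS,Coquand}. Thunks without naturality, and the representation of
morphisms by their action so that the category laws are judgmental, are taken
from the call-by-name forcing translation of \citet{JLPST}. What is new, as far
as we know, is that gluing along names lowers the h-level of a model, and that
it can be done so that the result is again a judgmental model, ready for the
next step.

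\section{Conclusion and future work}

For each fixed $n$, the standard model of $n$-types receives a strict morphism
from a set-level CwF with the same type formers. This extends the
internalization of the set-level fragment of HoTT/UF by \citet{GGMS} to every
finite h-level.

Two questions remain. The first is whether the universes can be closed under the
type formers strictly. This would require the predicate of $\El(a)$ to depend on
how $a$ is built, whereas Definition~\ref{def:glue} lets it depend only on the
underlying term. The second is whether the bound $n$ can be removed. Judgmental
models do not form a type, so our iteration cannot be carried out by an internal
recursion, and an untruncated model offers no level from which to descend. A
version of Theorem~\ref{thm:main} for untruncated types would define
semisimplicial types in general, by the argument above, and that problem remains
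open.

\begin{thebibliography}{99}\small

\bibitem[Altenkirch(2026)]{Altenkirch}
T.~Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types
from weakenings and thinnings. arXiv:2610.29585, 2026.

\bibitem[Altenkirch et~al.(2016)]{ACK}
T.~Altenkirch, P.~Capriotti and N.~Kraus. Extending homotopy type theory with
strict equality. In \emph{CSL}, 2016.

\bibitem[Altenkirch et~al.(1995)]{AHS}
T.~Altenkirch, M.~Hofmann and T.~Streicher. Categorical reconstruction of a
reduction free normalization proof. In \emph{CTCS}, 1995.

\bibitem[Altenkirch and Kaposi(2016)]{AK}
T.~Altenkirch and A.~Kaposi. Type theory in type theory using quotient inductive
types. In \emph{POPL}, 2016.

\bibitem[Altenkirch et~al.(2026)]{AKX}
T.~Altenkirch, A.~Kaposi and S.~Xie. The groupoid-syntax of type theory is a
set. In \emph{CSL}, 2026. arXiv:2509.14988.

\bibitem[Berger and Schwichtenberg(1991)]{BS}
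U.~Berger and H.~Schwichtenberg. An inverse of the evaluation functional for
typed $\lambda$-calculus. In \emph{LICS}, 1991.

\bibitem[Chen(2025)]{Chen}
J.~Chen. 2-coherent internal models of homotopical type theory.
arXiv:2503.05790, 2025.

\bibitem[Coquand(2019)]{Coquand}
T.~Coquand. Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science} 777, 2019.

\bibitem[Dybjer(1996)]{Dybjer}
P.~Dybjer. Internal type theory. In \emph{TYPES 1995}, LNCS 1158, 1996.

\bibitem[Gratzer et~al.(2024)]{GGMS}
D.~Gratzer, H.~Gylterud, A.~M\"ortberg and E.~Stenholm. The category of
iterative sets in homotopy type theory and univalent foundations.
\emph{Mathematical Structures in Computer Science} 34, 2024.

\bibitem[Gylterud(2018)]{Gylterud}
H.~Gylterud. From multisets to sets in homotopy type theory. \emph{Journal of
Symbolic Logic} 83, 2018.

\bibitem[Gylterud and Stenholm(2023)]{GS}
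H.~Gylterud and E.~Stenholm. Univalent material set theory. arXiv:2312.13024,
2023.

\bibitem[Hofmann(1994)]{Hofmann}
M.~Hofmann. On the interpretation of type theory in locally cartesian closed
categories. In \emph{CSL}, 1994.

\bibitem[Jaber et~al.(2016)]{JLPST}
G.~Jaber, G.~Lewertowski, P.-M.~P\'edrot, M.~Sozeau and N.~Tabareau. The
definitional side of the forcing. In \emph{LICS}, 2016.

\bibitem[Jung and Tiuryn(1993)]{JT}
A.~Jung and J.~Tiuryn. A new characterization of lambda definability. In
\emph{TLCA}, 1993.

\bibitem[Kraus(2021)]{Kraus}
N.~Kraus. Internal $\infty$-categorical models of dependent type theory: Towards
2LTT eating HoTT. In \emph{LICS}, 2021.

\bibitem[Kraus and Sattler(2015)]{KrausSattler}
N.~Kraus and C.~Sattler. Higher homotopies in a hierarchy of univalent
universes. \emph{ACM Transactions on Computational Logic} 16, 2015.

\bibitem[Najmaei and van~der Weide(2026)]{NvdW}
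N.~Najmaei and N.~van der Weide. A general construction of strict models in
HoTT. arXiv:2610.28370, 2026.

\bibitem[Shulman(2014)]{Shulman}
M.~Shulman. Homotopy Type Theory should eat itself (but so far, it's too big to
swallow). Homotopy Type Theory blog, 3 March 2014.

\bibitem[Univalent Foundations Program(2013)]{HoTT}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
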